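\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Tan}{\operatorname{Tan}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notations}{Notations}[section]
\numberwithin{equation}{section}

\title[Tangent measures of non-doubling measures]{Tangent measures of non-doubling measures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

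\begin{document}

\begin{abstract}
Orponen and Sahlsten showed that a measure on the real line can be non-doubling and yet have only tangent measures equivalent to Lebesgue measure. We give a short proof of their theorem, based on one elementary lemma.
\end{abstract}

\maketitle

\section{Introduction}

The tangent measures of D. Preiss \cite{P}, recalled in Definition \ref{deftang}, can be much more regular than the measure they come from. Preiss \cite[Example 5.9]{P} and Freedman and Pitman \cite{FP} found singular measures on $\R$ whose only tangent measures are multiples of Lebesgue measure. In these examples the \emph{doubling constant}
$$D(\mu,x) := \limsup_{r \searrow 0} \frac{\mu(B(x,2r))}{\mu(B(x,r))}, \qquad x \in \spt \mu,$$
is finite almost everywhere. If instead $D(\mu,x) = \infty$ for $\mu$ almost every $x$, then $\mu$ is called \emph{non-doubling}. A Baire typical measure is non-doubling, and has every non-zero measure as a tangent measure at almost every point, see \cite{ON,S}. T. Orponen and T. Sahlsten \cite[Theorem 1.2]{OS} proved that non-doubling is also compatible with very regular tangents:

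\begin{thm}\label{main}
There is a non-doubling probability measure $\mu$ on $\R$ such that, for every $x \in \R$, every $\nu \in \Tan(\mu,x)$ is equivalent to Lebesgue measure.
\end{thm}

Our aim is to simplify the proof in \cite{OS}, which is the only one we know of. Up to the choice of parameters, our measure is theirs. We also take from \cite{OS} the use of the Borel--Cantelli lemma, the way of matching a generation to each radius, and the idea that local finiteness of a tangent measure forces nearby construction intervals to have comparable masses.

The new step is to work with explicit absolutely continuous measures $\mu_k$ that agree with $\mu$ on a fine grid. This helps in two ways. First, translating the density of $\mu_k$ gives a dichotomy, Lemma \ref{key}, which holds at every point and yields both halves of the theorem. It takes the place of the six estimates in \cite[Lemmas 4.1 and 4.2]{OS} and of the separate treatment of end-points in \cite[Lemma 6.1]{OS}. Second, each tangent measure of $\mu$ is a limit of blow-ups of the $\mu_k$, and the densities of these blow-ups are comparable to periodic functions. Equivalence to Lebesgue measure can then be read off from the limit. The pointwise density estimates of \cite[Lemmas 6.2--6.4]{OS}, the construction of their exceptional set, and the appeal to a density theorem are no longer needed.

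\section{An application to porosity}

We recall a consequence of Theorem \ref{main}; it is not used later. Following \cite{EJJ}, a measure $\mu$ on $\R$ is \emph{upper porous} if for $\mu$ almost every $x$ there is $p > 0$ with the following property: for each $\epsilon > 0$ there are arbitrarily small $r > 0$ and balls $B(y,pr) \subset B(x,r)$ with $\mu(B(y,pr)) \leq \epsilon\mu(B(x,r))$. Mera and Mor\'an \cite{MM} showed that an upper porous measure with almost everywhere finite doubling constant has, at almost every point, a tangent measure without full support. As observed in \cite[Corollary 2.1]{OS} in answer to a question of V. Suomala, the doubling hypothesis is necessary:

\begin{cor}
There is an upper porous probability measure on $\R$ whose tangent measures all have full support.
\end{cor}

Indeed, every non-doubling measure is upper porous, with $y = x$ and $p = 1/2$.

\section{Definitions and the construction of $\mu$}

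\begin{notations}
All measures are locally finite Borel measures on $\R$, and $\cL^1$ is Lebesgue measure. Two measures are \emph{equivalent} if they have the same null sets. We put $B(x,r) = [x-r,x+r]$ and $U(x,r) = (x-r,x+r)$, and write $\|t\|$ for the distance from $t$ to $\Z$. For integers $k \geq 1$, let $\cI_k$ be the partition of $\R$ into the intervals $[n/k!,(n+1)/k!)$, $n \in \Z$.

Weak convergence $\nu_i \to \nu$ means that $\int \psi \, d\nu_i \to \int \psi \, d\nu$ for all continuous $\psi$ with compact support. It implies, see \cite[Theorem 1.24]{M}, that for all $R > 0$
\begin{equation}\label{weak}
\begin{split}
\limsup_{i \to \infty} \nu_i(B(0,R)) &\leq \nu(B(0,R)), \\
\liminf_{i \to \infty} \nu_i(U(0,R)) &\geq \nu(U(0,R)).
\end{split}
\end{equation}
\end{notations}

\begin{definition}[Tangent measures]\label{deftang}
Let $T_{x,r\sharp}\mu(A) := \mu(x + rA)$. The set $\Tan(\mu,x)$ of \emph{tangent measures} of $\mu$ at $x$ consists of the non-zero measures $\nu$ such that $c_i T_{x,r_i\sharp}\mu \to \nu$ for some $c_i > 0$ and $r_i \searrow 0$.
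\end{definition}

\textit{Construction of $\mu$}. Let $\phi$ be the continuous $1$-periodic function
$$\phi(t) := c\, e^{-1/\|t\|} \quad \text{for } t \notin \Z, \qquad \phi(t) := 0 \quad \text{for } t \in \Z,$$
with $c$ chosen so that $\int_0^1 \phi = 1$. Let $X_1,X_2,\dots$ be independent random variables in $[0,1)$, each with density $\phi$. We define $\mu$ to be the distribution of
$$X := \sum_{j = 1}^{\infty} \frac{N_j}{(j+1)!}, \qquad \text{where } N_j := \lfloor (j+1)X_j \rfloor \in \{0,\dots,j\}.$$

We need two properties of $\mu$, namely \eqref{recurrence} and \eqref{agree} below. For each $\epsilon > 0$, the events $\{X_j < \epsilon\}$ are independent and have the same positive probability. By the Borel--Cantelli lemma, $\liminf_j X_j = 0$ almost surely. We work on this event. Then $N_j < j$ infinitely often, so the partial sums $S_k := \sum_{j < k} N_j/(j+1)!$ satisfy
$$k!\,S_k \in \Z \quad \text{and} \quad 0 \leq X - S_k < \sum_{j \geq k} \frac{j}{(j+1)!} = \frac{1}{k!}.$$
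Thus $S_k$ is the left end-point of the interval of $\cI_k$ containing $X$. Moreover,
$$\|k!\,X\| \leq k!(X - S_k) \leq \frac{N_k + 1}{k+1} \leq X_k + \frac{1}{k+1},$$
whence
\begin{equation}\label{recurrence}
\liminf_{k \to \infty} \|k!\,x\| = 0 \quad \text{for $\mu$ almost every $x$}.
\end{equation}

Let $f_k$ be the step function equal to $k!\,\mu(I)$ on each $I \in \cI_k$, and put
$$g_k(y) := f_k(y)\,\phi(k!\,y), \qquad d\mu_k := g_k \, d\cL^1.$$
Number the subintervals $J \in \cI_{k+1}$ of an interval $I \in \cI_k$ by $0,\dots,k$ from left to right. Since $N_k$ is independent of $S_k$, the subinterval $J$ with number $n$ has mass $\mu(I)\int_{n/(k+1)}^{(n+1)/(k+1)} \phi = \int_J g_k$. In other words,
\begin{equation}\label{agree}
\mu(J) = \mu_k(J) \quad \text{for all } J \in \cI_{k+1}.
\end{equation}
In particular, the value of $f_{k+1}$ on $J \in \cI_{k+1}$ is the average of $g_k$ over $J$.

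\section{A preliminary lemma}

At scales between two generations, either the mass of a ball grows rapidly with the radius, or $f_{k+1}$ is constant on the ball up to a bounded factor. A square-root threshold like the one below also appears in the proof of \cite[Lemma 4.1(2)]{OS}.

\begin{lemma}\label{key}
Let $x \in \R$, $M \geq 1$ and $k \geq 1$. Suppose that $r = s/k!$, where
$$\frac{1}{k+1} \leq s \leq \frac{1}{36M},$$
and put $\delta := \sqrt{s/M}$.
\begin{enumerate}
\item[(1)] If $\|k!\,x\| \leq \delta/2$, then $\mu(B(x,4r)) \geq e^M \mu(B(x,r))$.
\item[(2)] If $\|k!\,x\| > \delta/2$, then $f_{k+1}(y) \leq e^{144M} f_{k+1}(z)$ for all $y,z \in B(x,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound on $s$ gives $\delta \leq 1/(6M)$ and $s = M\delta^2 \leq \delta/6$. The lower bound says that the intervals of $\cI_{k+1}$ have length at most $r$. Hence those which meet a ball $B(x,\rho)$ are contained in $B(x,\rho + r)$.

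(1) Let $b$ be the integer multiple of $1/k!$ closest to $x$. Move each point $y \in B(x,2r) \setminus \{b\}$ away from $b$ by the distance $r$, and call the resulting point $y'$. The map $y \mapsto y'$ is injective, is a translation on each side of $b$, and takes values in $B(x,3r)$. Since $k!\,|y' - b| \leq \delta/2 + 3s \leq \delta < 1/2$, the points $y$ and $y'$ lie in the same interval of $\cI_k$, and $\|k!\,y'\| = \|k!\,y\| + s \leq \delta$. Therefore
$$g_k(y') = g_k(y) \exp\Big(\frac{s}{\|k!\,y\|\,\|k!\,y'\|}\Big) \geq e^{s/\delta^2} g_k(y) = e^M g_k(y).$$
Integrating in $y$ gives the middle inequality in
$$e^M\mu(B(x,r)) \leq e^M\mu_k(B(x,2r)) \leq \mu_k(B(x,3r)) \leq \mu(B(x,4r)).$$
The other two follow by summing \eqref{agree} over the intervals meeting $B(x,r)$ and $B(x,3r)$, respectively.

(2) Now $\|k!\,y\| > \delta/2 - 2s \geq \delta/6$ for all $y \in B(x,2r)$. So this ball lies in one interval of $\cI_k$, and $f_k$ is constant on it. For $y,z \in B(x,2r)$ we also have
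$$\Big|\frac{1}{\|k!\,y\|} - \frac{1}{\|k!\,z\|}\Big| \leq \frac{4s}{(\delta/6)^2} = 144M,$$
and hence $g_k(y) \leq e^{144M} g_k(z)$. This proves the claim, because the values of $f_{k+1}$ on $B(x,r)$ are averages of $g_k$ over subintervals of $B(x,2r)$.
\end{proof}

\section{Non-doubling of $\mu$}

By \eqref{recurrence}, it suffices to consider $x \in \spt\mu$ with $\liminf_k \|k!\,x\| = 0$. Fix $M \geq 1$ and take $s = 1/(36M)$, so that $\delta = 1/(6M)$ does not depend on $k$. Then Lemma \ref{key}(1) applies for infinitely many $k$, and provides arbitrarily small radii $r$ with
$$\frac{\mu(B(x,4r))}{\mu(B(x,2r))} \cdot \frac{\mu(B(x,2r))}{\mu(B(x,r))} \geq e^M.$$
Thus $D(\mu,x) \geq e^{M/2}$. As $M$ was arbitrary, $D(\mu,x) = \infty$.

\section{Tangent measures of $\mu$}

Since $\phi$ vanishes only on $\Z$, the remaining half of Theorem \ref{main} follows from the next statement, which also implies the density bounds of \cite[Proposition 6.1]{OS}.

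\begin{proposition}\label{tangent}
Let $x \in \R$ and $\nu \in \Tan(\mu,x)$. There is a measure $\sigma$, equal either to $\cL^1$ or to $\phi(a + \lambda t)\,dt$ for some $a \in \R$ and $\lambda > 0$, with the following property. For every $R > 0$ there is $C \geq 1$ such that
$$C^{-1}\sigma(A) \leq \nu(A) \leq C\sigma(A) \quad \text{for all Borel sets } A \subset U(0,R).$$
\end{proposition}

\begin{proof}
Let $\nu_i := c_i T_{x,r_i\sharp}\mu \to \nu$, where we may assume $r_i \leq 1/2$. After passing to a subsequence, there are integers $k = k(i) \to \infty$ such that
\begin{equation}\label{scales}
k!\,r_i \to 0 \quad \text{and} \quad \lambda_i := (k+1)!\,r_i \to \lambda \in (0,\infty].
\end{equation}
Indeed, choose $k$ with $k!\,r_i \leq 1 < (k+1)!\,r_i$, and pass to a subsequence along which both quantities converge in $[0,\infty]$. If the first limit is zero, then \eqref{scales} holds. Otherwise it holds once $k$ is replaced by $k-1$. We may further assume that the fractional part $a_i$ of $(k+1)!\,x$ converges to some $a$.

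The measures $\sigma_i := \phi(a_i + \lambda_i t)\,dt$ converge weakly to a measure $\sigma$ of the stated form. If $\lambda < \infty$, the densities converge locally uniformly to $\phi(a + \lambda t)$. If $\lambda = \infty$, the limit is $\cL^1$, since periodicity gives $|\sigma_i(J) - \cL^1(J)| \leq 1/\lambda_i$ for every bounded interval $J$.

\textit{Replacing $\mu$ by $\mu_{k+1}$}. Put $\tilde\nu_i := c_i T_{x,r_i\sharp}\mu_{k+1}$, so that
$$d\tilde\nu_i = h_i \, d\sigma_i, \qquad \text{where } h_i(t) := c_i r_i f_{k+1}(x + r_i t).$$
By \eqref{agree}, the measures $\nu_i$ and $\tilde\nu_i$ agree on each member of a partition of $\R$ into intervals of length $\epsilon_i := 1/((k+2)\lambda_i)$, and $\epsilon_i \to 0$. If $\psi$ is continuous and supported in $B(0,L)$, then, as soon as $\epsilon_i \leq 1$,
$$\Big|\int \psi \, d\nu_i - \int \psi \, d\tilde\nu_i\Big| \leq \nu_i(B(0,L+1)) \sup_{|t - u| \leq \epsilon_i} |\psi(t) - \psi(u)|.$$
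The right hand side tends to zero by \eqref{weak} and uniform continuity. Hence $\tilde\nu_i \to \nu$.

\textit{Applying the lemma}. It is enough to treat $R$ so large that $R\lambda > 1$ and $\nu(U(0,R)) > 0$. Choose $M \geq 1$ with $\nu(B(0,4R)) < e^M \nu(U(0,R))$. By \eqref{weak},
$$\mu(B(x,4Rr_i)) < e^M \mu(B(x,Rr_i))$$
for all large $i$. By \eqref{scales}, Lemma \ref{key} applies with $r = Rr_i$ for all large $i$, and we have just excluded its first case. The second case gives
\begin{equation}\label{flat}
h_i(t) \leq K h_i(u) \quad \text{for all } t,u \in B(0,R), \qquad \text{where } K := e^{144M}.
\end{equation}

\textit{Passing to the limit}. Let $\psi,\eta \geq 0$ be continuous functions with compact support in $U(0,R)$. Multiply \eqref{flat} by $\psi(t)\eta(u)$, integrate with respect to $\sigma_i \times \sigma_i$, and let $i \to \infty$. The result is
$$\int \psi \, d\nu \int \eta \, d\sigma \leq K \int \psi \, d\sigma \int \eta \, d\nu,$$
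and the same holds with $\psi$ and $\eta$ interchanged. Fix $\eta$ with $\int \eta \, d\nu > 0$. As $\sigma$ has full support, $\beta := \int \eta \, d\nu \big/ \int \eta \, d\sigma$ is positive and finite, and
$$K^{-1}\beta \int \psi \, d\sigma \leq \int \psi \, d\nu \leq K\beta \int \psi \, d\sigma$$
for all $\psi$ as above. By regularity, $K^{-1}\beta\sigma(A) \leq \nu(A) \leq K\beta\sigma(A)$ for all Borel sets $A \subset U(0,R)$. This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\end{document}
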